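\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ox}{\otimes}
\newcommand{\too}{\longrightarrow}
\newcommand{\bd}{\partial}
\newcommand{\bbw}{\bigwedge}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\G}{\Gamma}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ord}{ord}

\begin{document}

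\title[Rational homotopy groups of moduli spaces]{The rational homotopy
groups of moduli spaces of vector bundles of arbitrary rank over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 14H60; Secondary: 55P62.}
\keywords{Moduli space, rational homotopy, syzygies, symplectic group.}

\begin{abstract}
Let $\cN_X$ be the moduli space of stable vector bundles of rank $r\geq2$ and
fixed determinant of degree prime to $r$ over a curve of genus $g$. We give an
asymptotic formula, as $g\to\infty$, for the logarithm of the rank of
$\pi_m(\cN_X)$. It is uniform in $m$, from just beyond the stable range to
infinity, and it is expressed through the loop spaces of the flag manifolds of
$\CC^r$. In particular, the exponential growth rate of the rational homotopy
groups converges to an explicit algebraic number. For $m$ proportional to $g$,
one irreducible representation of $\Sp(2g,\CC)$ accounts for
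$\pi_m(\cN_X)\ox\CC$ up to a polynomial factor, and we find the shape of its
Young diagram. For every $g\geq2$ and all large $m$, we compute the leading
representation in $\pi_m(\cN_X)\ox\CC$ and its multiplicity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Betti numbers of the smooth moduli spaces of vector bundles over a curve
are known in every rank. The purpose of this article is to determine the size
of their rational homotopy groups.

Let $X$ be a smooth connected complex projective curve of genus $g\geq2$. Fix
coprime integers $r\geq2$ and $d$, and let $\cN_X$ be the moduli space of
stable bundles on $X$ of rank $r$ with a fixed determinant of degree $d$. It
is a simply connected smooth projective variety \cite{AB}. Put
$W=H^1(X,\CC)$ and $G=\Sp(W)$. The group $G$ acts on the minimal model of
$\cN_X$, so each $\pi_m(\cN_X)\ox\CC$ is a $G$--module (see Section
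\ref{sec:models}).

Up to a degree close to $2(r-1)(g-1)$, the homotopy groups of $\cN_X$ come from
the gauge group, by a theorem of Daskalopoulos and Uhlenbeck \cite{DU}. In this
stable range they are finite for $m>2r$. Biswas and Mu\~noz \cite{BM} went
beyond the stable range for $r=2$. They exhibited a non--trivial representation
in each degree $m\geq 2g$, and they found the leading representations for
$g=2$. Their arguments use the explicit presentation of the cohomology ring in
rank two. In higher rank a complete set of relations is known \cite{EK}, but
the minimal model depends on all the syzygies among them. We know of no
published computation beyond the stable range for $r\geq3$.

To state our results, let $P=(r_1\geq\cdots\geq r_p)$ run over the partitions
of $r$ with $p\geq2$ parts. Put $D_P=\sum_{i<j}r_ir_j$ and
\begin{equation}\label{eqn:Phi}
\Phi_P(t)=t^{D_P}\,
\frac{\prod_{i=2}^p\prod_{j=1}^{r_i}(1+t^{2j-1})}
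{\prod_{j=r_1}^{r-1}(1-t^{2j})}\,.
\end{equation}
Here $D_P$ is the complex dimension of the flag manifold of type $P$, and the
fraction is the Poincar\'e series of its loop space. A \emph{word} of length
$k\geq1$ is a sequence $w=(P_1,\ldots,P_k)$ of such partitions. Set
$\Phi_w=\prod_i\Phi_{P_i}$ and
\begin{equation}\label{eqn:I}
I_w(x)=\inf_{0<t<1}\big(\log\Phi_w(t)-x\log t\big),\qquad
I(x)=\max_w I_w(x)\,.
\end{equation}
For each $x>r-1$, only finitely many $I_w(x)$ differ from $-\infty$, and
$I(x)>0$. The main result is the following (see Propositions \ref{prop:upper}
and \ref{prop:lower}).

\begin{thm}\label{thm:main}
Fix $r$, $d$ and $\varepsilon>0$. There are constants $C$ and $g_0$ such that
for all $g\geq g_0$, and all $m$ with $x=m/2g\geq r-1+\varepsilon$,
\[
g^{-Cx}\,e^{2gI(x)}\ \leq\ \dim\pi_m(\cN_X)\ox\QQ\ \leq\ C^x\,e^{2gI(x)}\,.
\]
In particular, uniformly for all these $m$,
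\[
\log\dim\pi_m(\cN_X)\ox\QQ\,=\,2g\,I\Big(\frac m{2g}\Big)
\Big(1+O\Big(\frac{\log g}{g}\Big)\Big).
\]
\end{thm}

F\'elix, Halperin and Thomas \cite{FHT2} proved that the ranks of the homotopy
groups of a rationally hyperbolic finite complex, summed over intervals of a
suitable fixed length, grow at a definite exponential rate. Theorem
\ref{thm:main} controls each degree separately, and it identifies the rate in
large genus.

\begin{cor}\label{cor:rate}
Let $\tau_r$ be the unique root in $(0,1)$ of
\[
\prod_{j=1}^{r-1}(t^{-j}-t^j)\,=\,(1+t)^{r-1}.
\]
As $m\to\infty$, the upper and lower limits of
$(\dim\pi_m(\cN_X)\ox\QQ)^{1/m}$ are both equal to
$\tau_r^{-1}+O(g^{-1}\log g)$.
\end{cor}

For example, $\tau_2^{-1}=2$ and $\tau_3^{-1}=1.664\ldots$ The limit does not
depend on $d$.

The lower bound comes from the representation theory of $G$. For a partition
$\lambda$ with at most $g$ rows, let $\G_\lambda$ be the irreducible
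$G$--module of highest weight $\lambda$.

\begin{thm}\label{thm:one}
If $m/2g$ stays in a compact subset of $(r-1,\infty)$, then for large $g$ the
module $\pi_m(\cN_X)\ox\CC$ contains some $\G_\lambda$ with
\[
\dim\G_\lambda\,\geq\,g^{-C}\dim\pi_m(\cN_X)\ox\CC\,,
\]
where $C$ is independent of $g$ and $m$.
\end{thm}

The rows and columns of $\lambda$ are described in Theorem \ref{thm:large}.
The statements above are asymptotic in $g$; we do not obtain a closed formula
for a fixed genus. The next result is exact, and holds in every genus. It
extends \cite[Theorem 6.3]{BM}, in large degrees, to all $r$ and $g$.

\begin{thm}\label{thm:leading}
Fix $r$, $d$ and $g\geq2$. Write $m=r(r-1)(g-1)+2a+b$ with $b\in\{0,1\}$. For
all large $m$, the constituent of $\pi_m(\cN_X)\ox\CC$ with lexicographically
largest highest weight is $\G_{(a,b)}$. Its multiplicity is $1$ if $b=0$, and
$r-1$ if $b=1$. In particular, $\cN_X$ is rationally hyperbolic.
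\end{thm}

In Sections \ref{sec:moduli} and \ref{sec:syzygies} we show that the syzygies
of $H^*(\cN_X)$ are obtained from an explicit $G$--module by cancelling pairs
of summands in adjacent degrees. This refines the formula of Zagier \cite{Za}
and Laumon--Rapoport \cite{LR} for the Betti numbers, which is the
corresponding identity of Euler characteristics. The syzygies generate a Lie
model (Section \ref{sec:models}). The remaining sections produce irreducible
representations which cannot cancel, either among the syzygies or in the Lie
model. The use of extreme highest weights to exclude differentials is taken
from \cite{BM}. For $m$ much larger than $g$ we combine it with the counting
argument of Golod and Shafarevich \cite{GS}.

\section{The moduli space $\cN_X$ and the stack of bundles}\label{sec:moduli}

Cohomology has complex coefficients, and $\bbw$ denotes the free graded
commutative algebra. For $\alpha=(s,e)$ with $s\geq1$, let $\Bun_\alpha$ be the
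stack of bundles of rank $s$ and degree $e$, with universal bundle $\cE$. By
\cite[Section 2]{AB}, the algebra $S_\alpha=H^*(\Bun_\alpha)$ is free on the
K\"unneth components of positive degree of $c_1(\cE),\ldots,c_s(\cE)$. Thus
$c_j(\cE)$ contributes a generator of degree $2j$, a copy of $W$ in degree
$2j-1$ and, if $j\geq2$, a generator of degree $2j-2$. In particular $G$ acts
on $S_\alpha$.

Choose an irrational number $\mu>d/r$ such that no fraction with denominator at
most $r$ lies in $(d/r,\mu)$. Put $h(s,e)=e-\mu s$; this function is injective
on $\ZZ^2$. Call a bundle \emph{positive} or \emph{negative} if all its
Harder--Narasimhan slopes are greater than $\mu$ or less than $\mu$,
respectively. Let $\cU_\alpha\subset\Bun_\alpha$ be the open substack of
positive bundles if $h(\alpha)>0$, and of negative bundles if $h(\alpha)<0$.
Put $M_\alpha=H^*(\cU_\alpha)$. By the choice of $\mu$, the stack
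$\cU_{(r,d)}$ is the stack of stable bundles. Finally, define the bilinear form
\[
c\big((s',e'),(s'',e'')\big)=s's''(g-1)+e's''-e''s'\,.
\]

The following is a two--step version of the argument of Atiyah and Bott.

\begin{prop}\label{prop:filtration}
The restriction $S_\alpha\to M_\alpha$ is surjective. Its kernel has a
decreasing filtration by $G$--stable ideals, finite in each degree, whose
successive quotients are the $G$--equivariant $S_\alpha$--modules
\[
M_{\alpha'}\ox M_{\alpha''},\qquad \alpha'+\alpha''=\alpha,\quad
h(\alpha')>0>h(\alpha''),
\]
with degrees raised by $2c(\alpha',\alpha'')$. Here $\alpha'$ and $\alpha''$
have positive rank, and $S_\alpha$ acts through the Whitney formula.
\end{prop}

\begin{proof}
For a bundle $E$, let $E^+$ be the step of its Harder--Narasimhan filtration
which collects the slopes greater than $\mu$. It is the unique subsheaf on
which $h$ is maximal, and $h(E^+)$ is upper semicontinuous in families
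\cite{Sh}. The bundle $E$ lies outside $\cU_\alpha$ exactly when
$0\neq E^+\neq E$. Stratify the complement of $\cU_\alpha$ by the class
$\alpha'$ of $E^+$, and number the strata by increasing $h(\alpha')$. The union
$\cV_i$ of $\cU_\alpha$ and the first $i$ strata is open.

Let $(\alpha',\alpha'')$ belong to the $i$--th stratum. The relative Quot
scheme of quotients of class $\alpha''$ is proper over $\cV_i$. Its only
possible point over $E$ is $E/E^+$, where the tangent space
$\Hom(E^+,E/E^+)$ vanishes. So it embeds as a closed substack. This identifies
the stratum with the stack of extensions $0\to E'\to E\to E''\to0$ with
$(E',E'')\in\cU_{\alpha'}\times\cU_{\alpha''}$. The latter is a vector bundle
stack over the product, so it is smooth with cohomology
$M_{\alpha'}\ox M_{\alpha''}$.

The normal bundle is $\Ext^1(E',E'')$, of rank $c=c(\alpha',\alpha'')$. The
scalar automorphisms of $E''$ act on it with weight one. Hence its Euler class
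is not a zero divisor \cite[Proposition 13.4]{AB}, and the Gysin sequence gives
exact sequences of $S_\alpha$--modules
\begin{equation}\label{eqn:gysin}
0\too(M_{\alpha'}\ox M_{\alpha''})^{*-2c}\too H^*(\cV_i)\too
H^*(\cV_{i-1})\too0\,.
\end{equation}
The codimensions tend to infinity, so in each degree $H^*(\cV_i)=S_\alpha$ for
large $i$. The kernels of the maps $S_\alpha\to H^*(\cV_i)$ form the required
filtration.

The same construction applies to a family of curves over a ball. For the
family, as for each fiber, the stack of all bundles has the homotopy type of
the classifying space of the gauge group. By induction on the rank and the five
lemma, restriction to a fiber is an isomorphism on every term of eqn.
\eqref{eqn:gysin}. So these sequences are equivariant for the monodromy action
of the mapping class group. On each $S_\alpha$ this group acts through
$\Sp(2g,\ZZ)$, which is Zariski dense in $G$. This proves the
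$G$--equivariance.
\end{proof}

Write $S=S_{(r,d)}$ and $M=M_{(r,d)}$. We have $S=S_0\ox\overline S$, where
$S_0$ is generated by the components of $c_1(\cE)$, and $\overline S$ by those
of the Chern classes of the formal twist $\cE\ox(\det\cE)^{-1/r}$. The
$r$--torsion of the Jacobian acts trivially on $H^*(\cN_X)$; see \cite{HN} and
\cite[Section 9]{AB}. Hence the tensor product map
$\cN_X\times\Bun_{(1,0)}\to\cU_{(r,d)}$ is an isomorphism on cohomology. It
identifies $S\to M$ with the tensor product of $S_0$ and a surjection
$\overline S\to H^*(\cN_X)$. Therefore
\begin{equation}\label{eqn:T}
T\,:=\,\Tor^{\overline S}(H^*(\cN_X),\CC)\,=\,\Tor^S(M,\CC)\,.
\end{equation}

\section{Syzygies of the cohomology ring of $\cN_X$}\label{sec:syzygies}

An element of $\Tor_i$ of internal degree $n$ will be said to have
\emph{weight} $n$ and \emph{degree} $n-i$. All our bigraded $G$--modules are
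finite dimensional in each weight. We say that $F$ \emph{reduces to} $F'$ if
\[
F\,\cong\,F'\oplus K\oplus K',
\]
where $K'$ is $K$ with degrees raised by one and weights unchanged. This
relation is transitive and compatible with direct sums. Since $G$ is reductive,
a complex with a weight preserving differential reduces to its cohomology.

A sequence $(\alpha_1,\ldots,\alpha_p)$ of classes of positive rank, with sum
$\alpha$, is called \emph{admissible} if
\[
h(\alpha_1+\cdots+\alpha_i)>\max(0,h(\alpha))\qquad\text{for }1\leq i<p\,.
\]

\begin{lemma}\label{lem:admissible}
Take the direct sum, over the admissible sequences with sum $(r,d)$, of the
modules $\Tor^S(S_{\alpha_1}\ox\cdots\ox S_{\alpha_p},\CC)$, with weights
raised by $2c$ and degrees raised by $2c-p+1$, where
$c=\sum_{i<j}c(\alpha_i,\alpha_j)$. This sum reduces to $T$.
\end{lemma}

\begin{proof}
Concatenate admissible sequences with sums $\alpha'$ and $\alpha''$, where
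$h(\alpha')>0>h(\alpha'')$. Among the proper partial sums of the result, $h$
has its unique minimum at $\alpha'$, and
$h(\alpha')>\max(0,h(\alpha'+\alpha''))$. So the result is admissible.
Conversely, an admissible sequence with $p\geq2$ is such a concatenation in
exactly one way: cut it at the proper partial sum where $h$ is least.

We prove the analogous statement for $\Tor^S(M_\alpha\ox N,\CC)$, by induction
on the rank of $\alpha$. Here $N$ is any tensor product of factors $S_\gamma$
or $M_\gamma$ whose classes add up to $(r,d)-\alpha$, and only the factor
$M_\alpha$ is expanded. By Proposition \ref{prop:filtration} and the long exact
sequences of $\Tor$, the module
\[
\Tor^S(S_\alpha\ox N,\CC)\ \oplus\ \bigoplus_{\alpha',\alpha''}
\Tor^S(M_{\alpha'}\ox M_{\alpha''}\ox N,\CC)
\]
reduces to $\Tor^S(M_\alpha\ox N,\CC)$, once the weights in the last terms are
raised by $2c(\alpha',\alpha'')$ and the degrees by $2c(\alpha',\alpha'')-1$.
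Now expand $M_{\alpha'}$ and then $M_{\alpha''}$, and use the bilinearity of
$c$.
\end{proof}

Consider an admissible sequence $\alpha_i=(s_i,e_i)$ with sum $(r,d)$ and
$p\geq2$. Its \emph{type} is the partition $P$ formed by the $s_i$. We have
$c=(g-1)D_P+\delta$, where
\begin{equation}\label{eqn:delta}
\delta=\sum_{i<j}(e_is_j-e_js_i)
=\sum_{i=1}^{p-1}(s_i+s_{i+1})\sum_{j\leq i}\Big(e_j-\frac drs_j\Big).
\end{equation}
Admissibility means that all the inner sums on the right are positive. So every
type occurs, and $\sum t^{2\delta}$ converges for $0<t<1$ and does not depend
on $g$. Let $\delta_P$ be the least value of $\delta$ in type $P$. Each of the
$p-1$ cuts in the proof of Lemma \ref{lem:admissible} contributes a positive
integer to $\delta$, so
\begin{equation}\label{eqn:deltaP}
\delta_P\geq p-1\,.
\end{equation}
We write $B$ for the partition $(1,\ldots,1)$. By eqn. \eqref{eqn:delta},
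exactly one sequence attains $\delta_B$, and
$\delta_B=2\sum_{i=1}^{r-1}(\lceil id/r\rceil-id/r)=r-1$.

Let $U_P$ be the bigraded vector space with the following basis:
\begin{itemize}
\item an element of degree and weight $2j-1$, for each $2\leq i\leq p$ and
$1\leq j\leq r_i$;
\item an element of degree $2j$ and weight $2j+1$, for each $r_1\leq j<r$.
\end{itemize}
Thus $\bbw(W\ox U_P)$ has Hilbert series $(t^{-D_P}\Phi_P(t))^{2g}$ with respect
to the degree. Let $Y$ be the part of $T$ of positive weight, with degrees
lowered by one.

\begin{prop}\label{prop:F}
For each $P$ there is a free algebra $Q_P$, independent of $g$, on finitely
many generators of positive degree and weight, with the following property. Let
$G$ act trivially on $Q_P$, and put
\[
F_P=\bigoplus\ \bbw(W\ox U_P)\ox Q_P\,,
\]
where the sum is over the admissible sequences of type $P$, with weights raised
by $2c$ and degrees raised by $2c-p$. Then $\bigoplus_PF_P$ reduces to $Y$.
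\end{prop}

\begin{proof}
The term $p=1$ in Lemma \ref{lem:admissible} is the part $\CC$ of weight zero.
In any other term, choose a factor $S_{\alpha_i}$ of largest rank $r_1$, and let
$S'$ be the product of the other factors. Write $S=S_{\leq}\ox S_{>}$,
separating the components of the $c_j(\cE)$ with $j\leq r_1$ from the rest. By
the Whitney formula, $S_{\leq}\ox S'\to S_{\alpha_i}\ox S'$ is surjective. The
two sides have the same Hilbert series, so it is an isomorphism. Hence
\[
\Tor^S(S_{\alpha_i}\ox S',\CC)=\Tor^{S_>}(S',\CC)\,.
\]
This is the cohomology of the Koszul complex. That complex is the free algebra
on the generators of $S'$ and on those of $S_>$, the latter with degrees
lowered by one. The copies of $W$ among these generators form $W\ox U_P$, and
the others generate $Q_P$.
\end{proof}

In particular, there is a continuous function $C(t)$ on $(0,1)$, independent of
$g$, such that for all $P$
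\begin{equation}\label{eqn:hilbert}
\sum_j\dim(F_P)_j\,t^j\,\leq\,C(t)\,\Phi_P(t)^{2g}\,.
\end{equation}
Here and below, a numerical subscript on a module refers to the degree.

\section{Minimal models and $G$--actions}\label{sec:models}

The K\"ahler manifold $\cN_X$ is formal \cite{DGMS}. So its minimal model is
that of $(H^*(\cN_X),0)$, and the generators of degree $m$ are dual to
$\pi_m(\cN_X)\ox\CC$. As observed in \cite[Proposition 5.1]{BM}, all choices in
the construction of a model can be made $G$--equivariantly, because $G$ is
reductive. This defines the $G$--module $\pi_m(\cN_X)\ox\CC$. Finite
dimensional $G$--modules are self--dual, so we shall not distinguish them from
their duals.

\begin{remark}
Automorphisms of a minimal model which are trivial on cohomology are unipotent
\cite{Su}. So this module has the same composition factors, under the mapping
class group, as the geometric action on $\pi_m(\cN_X)\ox\CC$. We do not use the
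stronger assertion of \cite[Theorem 5.2]{BM} that the Torelli group acts
trivially, which does not follow from formality alone.
\end{remark}

\begin{prop}\label{prop:lie}
The free graded Lie algebra $\LL(Y)$ has a $G$--equivariant differential $\bd$
of degree $-1$, with $\bd Y\subset[\LL(Y),\LL(Y)]$, such that
\[
\pi_m(\cN_X)\ox\CC\,\cong\,H_{m-1}(\LL(Y),\bd)\qquad\text{for }m>2r\,.
\]
\end{prop}

\begin{proof}
Take an equivariant minimal relative Sullivan model
$\overline S\ox\bbw Z\to H^*(\cN_X)$; see \cite[Section 14]{FHT1}. The quotient
$\bbw Z$ is a minimal Sullivan algebra, and its cohomology is $T$. It is simply
connected, because $\overline S\to H^*(\cN_X)$ is surjective with kernel in
degrees at least $4$. The generators of $\overline S$ have degrees at most
$2r$. Hence for $m>2r$, the space $Z^m$ is the space of generators of degree
$m$ of the minimal model of $H^*(\cN_X)$.

Now take an equivariant minimal Lie model of $\bbw Z$; see
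\cite[Sections 22 and 24]{FHT1}. It is free on the desuspension of the reduced
homology, which is $Y$. Its differential is decomposable, and its homology in
degree $m-1$ is dual to $Z^m$.
\end{proof}

For a word $w=(P_1,\ldots,P_k)$, put
\[
F_w=F_{P_1}\ox\cdots\ox F_{P_k},\qquad U_w=\bigoplus_iU_{P_i},\qquad
D_w=\sum_iD_{P_i}\,.
\]
The part of $\LL(Y)$ of bracket length $k$ embeds in $Y^{\ox k}$. By
Proposition \ref{prop:F}, it therefore embeds, as a graded $G$--module, in the
sum of the $F_w$ over the words of length $k$. By eqn. \eqref{eqn:deltaP}, the
module $F_w$ vanishes in degrees less than $2(g-1)D_w$. Note also that
$D_w\geq k(r-1)$.

\section{Representations in free graded algebras}\label{sec:reps}

Let $U$ be a finite dimensional graded vector space in positive degrees. Fix a
homogeneous basis, whose elements we call \emph{symbols}, and a total order on
it. Let $\beta_1\leq\cdots\leq\beta_u$ be the degrees of the even symbols and
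$\varphi_1\leq\cdots\leq\varphi_v$ those of the odd ones. A \emph{tableau} is a
filling of a Young diagram by symbols, weakly increasing along rows and
columns, in which no odd symbol is repeated in a row and no even symbol is
repeated in a column. Its degree is the sum of the degrees of its entries, and
likewise for its weight.

The Cauchy formula gives
\[
\bbw(W\ox U)=\bigoplus_\nu\bS_\nu(W)\ox\bS_\nu(U)\,,
\]
where, for any choice of the order, the graded Schur functor $\bS_\nu(U)$ has a
basis indexed by the tableaux of shape $\nu$ (cf.\ \cite{BR}). The module
$\G_\lambda$ occurs once in $\bS_\lambda(W)$, and it occurs in $\bS_\nu(W)$ only
if $\lambda\subset\nu$. Indeed, $W^{\ox n}$ is spanned by permutations of
products of a traceless tensor with copies of the symplectic form, and the
traceless tensors of type $\G_\lambda$ have symmetry type $\lambda$
\cite[Section 17.3]{FH}.

Thus each tableau of shape $\lambda$ accounts for one copy of $\G_\lambda$ in
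$\bbw(W\ox U)$. Every other copy has the degree and weight of a tableau which
properly extends one of shape $\lambda$. Let $\ord_U(\lambda)$ be the least
degree of a tableau of shape $\lambda$, or $\infty$ if there is none. Then the
first degree in which $\G_\lambda$ occurs in $F_w$ is
\begin{equation}\label{eqn:first}
j_w(\lambda)=\ord_{U_w}(\lambda)+\sum_{i=1}^k
\big(2(g-1)D_{P_i}+2\delta_{P_i}-p_i\big),
\end{equation}
where $p_i$ is the number of parts of $P_i$.

We write $\lambda'_j$ for the column lengths of $\lambda$, and we put
\[
s_+(\xi)=(1+\xi)\log(1+\xi)-\xi\log\xi,\quad
s_-(\eta)=-\eta\log\eta-(1-\eta)\log(1-\eta).
\]

\begin{lemma}\label{lem:reps}
Fix $U$, and let $g$ vary.
\begin{enumerate}
\item[(i)] The number $\ord_U(\lambda)$ is finite if and only if
$\lambda_{u+1}\leq v$. In that case
$\ord_U(\lambda)=\sum_{i\leq u}\beta_i\lambda_i+
\sum_{j\leq v}\varphi_j\lambda'_j+O(1)$.
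\item[(ii)] If $\lambda_{u+1}\leq v$, $\lambda_1'\leq g$ and $|\lambda|=O(g)$,
then
\[
\log\dim\G_\lambda=2g\sum_{i\leq u}s_+\Big(\frac{\lambda_i}{2g}\Big)
+2g\sum_{j\leq v}s_-\Big(\frac{\lambda'_j}{2g}\Big)+O(\log g)\,.
\]
\item[(iii)] A submodule of $\bbw(W\ox U)$ lying in degrees $O(g)$ has
$g^{O(1)}$ irreducible summands, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Order the even symbols first, and each kind by degree. Then even symbols
occur only in the first $u$ rows, and a row contains at most $v$ odd symbols.
This forces $\lambda_{u+1}\leq v$. In row $i\leq u$, all but at most $v$ entries
are even, and these have degree at least $\beta_i$. Below row $u$, the entries
of column $j$ have degree at least $\varphi_j$. This gives the lower bound. For
the upper bound, fill row $i\leq u$ with the $i$--th even symbol, and the rest
of column $j$ with the $j$--th odd symbol.

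(ii) By Weyl's formula, $\dim\G_\lambda$ is the value of
$\prod l_i\prod_{i<j}(l_i^2-l_j^2)$ at $l_i=\lambda_i+g+1-i$, divided by its
value for $\lambda=0$. Let $a_i=\lambda_i-i$ and $b_i=\lambda_i'-i$, for
$i\leq q$, be the Frobenius coordinates of $\lambda$; here $q\leq\max(u,v)$. The
set $\{l_i\}$ is obtained from $\{1,\ldots,g\}$ by removing the numbers $g-b_i$
and adding the numbers $g+1+a_i$. Put
$\psi(l)=\prod_{1\leq n\leq g,\,n\neq l}|l^2-n^2|$. Up to a factor
$g^{O(1)}$, the dimension is $\prod_i\psi(g+1+a_i)/\psi(g-b_i)$. Now
\[
\psi(g+1+a)=\frac{(2g+1+a)!}{a!\,(g+1+a)},\qquad
\psi(g-b)=\frac{b!\,(2g-b)!}{2(g-b)^2}\,.
\]
Hence $\dim\G_\lambda=g^{O(1)}\prod_i\binom{2g+a_i}{a_i}\binom{2g}{b_i}$. Apply
Stirling's formula, noting that a row or column of bounded length contributes
$O(\log g)$.

(iii) The number of summands of a module $V$ is at most $\dim(V\ox V)^G$. By
the first fundamental theorem for $G$ \cite[Appendix F]{FH}, the invariants of
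$\bbw(W\ox(U\oplus U))$ are generated by at most $(2\dim U)^2$ contractions. So
they have dimension $g^{O(1)}$ in degrees $O(g)$.
\end{proof}

The next lemma produces syzygies which do not cancel.

\begin{lemma}\label{lem:survive}
Suppose that $j_P(\lambda)$ is finite.
\begin{enumerate}
\item[(i)] Adding a box to the first column of $\lambda$ raises $j_P(\lambda)$
by exactly one.
\item[(ii)] If $j_{P'}(\lambda)>j_P(\lambda)+1$ for all $P'\neq P$, then
$\G_\lambda$ has the same multiplicity in $Y$ as in $F_P$ in the degree
$j_P(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Order the symbols of $U_P$ by degree. The entrywise minimum of two tableaux is
a tableau, so there is an entrywise least tableau of shape $\lambda$. The first
symbol is odd of degree one, and it fills the first column of the least
tableau. This proves (i).

Since $r_i\leq r_1$, every odd symbol of $U_P$ has lower degree than every even
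one. So the weight of a symbol is a strictly increasing function of its degree.
Comparing with the least tableau, we see that a tableau of shape $\lambda$ has
least weight if and only if it has least degree. It follows that the copies of
$\G_\lambda$ of least weight in $F_P$ are exactly those of degree
$j_P(\lambda)$. In the reduction of Proposition \ref{prop:F}, such a copy can
only cancel against a copy of the same weight and of degree $j_P(\lambda)\pm1$.
There is none in $F_P$, and by hypothesis there is none in any other $F_{P'}$.
\end{proof}

\section{The leading representation for $g\geq2$}\label{sec:leading}

\begin{proof}[Proof of Theorem \ref{thm:leading}]
Put $\kappa(P)=2(g-1)D_P+2\delta_P-2p+1$. By eqn. \eqref{eqn:deltaP} we have
$\kappa(P)\geq1$. Also $\kappa(B)=r(r-1)(g-1)-1$, so
\[
m-1=2a+b+\kappa(B)\,.
\]
Let $\lambda$ be a partition with $\lambda\geq(a,b)$ lexicographically. Then
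$\lambda_1+|\lambda|\geq2a+b$, with equality only for $\lambda=(a,b)$.

Let $w=(P_1,\ldots,P_k)$ be a word. The space $U_w$ has $n=\sum(p_i-1)$ symbols
of degree one, and each occurs at most once in the first row of a tableau. So
$\ord_{U_w}(\lambda)\geq\lambda_1+|\lambda|-n$, and eqn. \eqref{eqn:first}
gives
\begin{equation}\label{eqn:row}
j_w(\lambda)\,\geq\,\lambda_1+|\lambda|+\sum_i\kappa(P_i)\,.
\end{equation}
If no $P_i$ equals $B$, then $U_w$ has no symbol of degree two, and we may add
$\max(0,a-n)$ to the right hand side. As $n\leq rk$, in this case
\[
j_w(\lambda)\,\geq\,2a+b+\max(k,a-rk)\,\geq\,2a+b+\frac a{r+1}\,,
\]
which exceeds $m$ when $a$ is large. If some $P_i$ equals $B$, then eqn.
\eqref{eqn:row} gives $j_w(\lambda)\geq m-1$, and equality requires $w=(B)$ and
$\lambda=(a,b)$.

The space $U_B$ has $r-1$ symbols of degree one and one symbol of degree two.
Order the symbols by degree. For $w=(B)$ and $\lambda=(a,b)$, equality holds
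exactly for the following tableaux. The first row consists of the $r-1$ symbols
of degree one, followed by copies of the symbol of degree two. The box in the
second row, if there is one, contains any symbol of degree one. There are
$(r-1)^b$ such tableaux, and only one admissible sequence attains $\delta_B$.
By Lemma \ref{lem:survive}, the multiplicity of $\G_{(a,b)}$ in $Y_{m-1}$ is
$(r-1)^b$.

We have shown that $\LL(Y)_{m-1}$ contains no other copy of $\G_{(a,b)}$ and no
lexicographically larger constituent, and that $\LL(Y)_{m-2}$ does not contain
$\G_{(a,b)}$. So these copies consist of cycles. They meet the boundaries
trivially, because $\bd$ is decomposable. Proposition \ref{prop:lie} completes
the proof.
\end{proof}

\section{Sub--representations of $\pi_m(\cN_X)\ox\CC$ for large $g$}
\label{sec:large}

Let $w$ be a word, and let $\beta_i$ and $\varphi_j$ be the degrees of the even
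and odd symbols of $U_w$. For $0<t<1$, put
\begin{equation}\label{eqn:shape}
\xi_i(t)=\frac{t^{\beta_i}}{1-t^{\beta_i}},\qquad
\eta_j(t)=\frac{t^{\varphi_j}}{1+t^{\varphi_j}},
\end{equation}
with $\xi_i=0$ for $i>u$ and $\eta_j=0$ for $j>v$. The function
\[
x_w(t)=\frac{t\,\Phi_w'(t)}{\Phi_w(t)}
=D_w+\sum\beta_i\xi_i(t)+\sum\varphi_j\eta_j(t)
\]
increases from $D_w$ to $\infty$. Let $t_w(x)$ be its inverse. For $x>D_w$, the
infimum in eqn. \eqref{eqn:I} is attained at $t_w(x)$. On $(D_w,\infty)$ the
function $I_w$ is smooth, positive and strictly concave, with derivative
$-\log t_w(x)$. It tends to $I_w(D_w)=0$ at the left end, and $I_w(x)=-\infty$
for $x<D_w$. Hence $I$ is continuous, positive and increasing on
$(r-1,\infty)$. We call $w$ \emph{optimal at $x$} if $I_w(x)=I(x)$.

We shall use the elementary inequalities
\begin{equation}\label{eqn:gibbs}
s_+(\xi)\leq-\log(1-y)-\xi\log y,\qquad
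s_-(\eta)\leq\log(1+y)-\eta\log y
\end{equation}
for $0<y<1$. Equality holds exactly when $\xi=y/(1-y)$ and $\eta=y/(1+y)$,
respectively. They imply that a representation of the largest possible size
determines the length of any word in which it occurs.

\begin{lemma}\label{lem:rigid}
Fix a word $w$ and a real number $x$. Let $g\to\infty$, and let
$\lambda=\lambda(g)$ be partitions with at most $g$ rows such that
$j_w(\lambda)\leq2g(x+o(1))$. Suppose that
\[
\sigma=\liminf\frac{\log\dim\G_\lambda}{2g}
\]
is positive and at least $I_w(x)$. Then $x>D_w$ and, with $t=t_w(x)$,
\[
\lambda_i/2g\too\xi_i(t),\qquad\lambda_j'/2g\too\eta_j(t)
\qquad\text{for all }i,j\,.
\]
If the hypotheses also hold for another word $w'$, then $w$ and $w'$ have the
same length. If this length is one, then $w=w'$.
\end{lemma}

\begin{proof}
We have $|\lambda|=O(g)$. Take any subsequence along which $\lambda_i/2g$ and
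$\lambda_j'/2g$ have limits $\xi_i$ and $\eta_j$. By Lemma \ref{lem:reps} and
eqn. \eqref{eqn:first}, these vanish for $i>u$ and $j>v$, and
\[
D_w+\sum\beta_i\xi_i+\sum\varphi_j\eta_j\leq x,\qquad
\sigma\leq\sum s_+(\xi_i)+\sum s_-(\eta_j)\,.
\]
Since $\sigma>0$, we get $x>D_w$. Apply eqn. \eqref{eqn:gibbs} with
$y=t^{\beta_i}$ and $y=t^{\varphi_j}$. It gives
$\sigma\leq\log\Phi_w(t)-x\log t=I_w(x)$. So equality holds throughout, which
means that $\xi_i=\xi_i(t)$ and $\eta_j=\eta_j(t)$.

Since $\varphi_1=1$, the limit $\eta_1=t/(1+t)$ determines $t$. The other limits
then determine all the $\beta_i$ and $\varphi_j$. Each $U_P$ has exactly one
symbol of degree $2r-2$, so the $\beta_i$ determine the length of $w$. If
$w=(P)$, then the $\varphi_j$ determine $r_2,\ldots,r_p$, and hence $P$.
\end{proof}

\begin{thm}\label{thm:large}
Let $J\subset(r-1,\infty)$ be compact. There is a constant $C$ such that for
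large $g$, and $m/2g\in J$, the module $\pi_m(\cN_X)\ox\CC$ contains some
$\G_\lambda$ with
\[
\dim\G_\lambda\,\geq\,g^{-C}e^{2gI(m/2g)}\,.
\]
If all the words optimal at points of $J$ have length one, then $\G_\lambda$ is
represented by cycles in $Y_{m-1}$.

If $g\to\infty$ and $m/2g\to x$, then along a subsequence the rows and columns
of $\lambda$, divided by $2g$, tend to the numbers in eqn. \eqref{eqn:shape},
for some word $w$ optimal at $x$ and $t=t_w(x)$.
\end{thm}

\begin{proof}
It suffices to show that every sequence of pairs $(g,m)$, with $g\to\infty$ and
$m/2g\in J$, has a subsequence along which the assertions hold with some $C$.
So we may assume that $m/2g\to x$ and that one word $w=(P_1,\ldots,P_k)$ is
optimal at all the points $m/2g$. Then $w$ is optimal at $x$, we have $x>D_w$,
and $t_g=t_w(m/2g)$ tends to $t=t_w(x)$.

Put $x_i=x_{P_i}(t)$. Then $x=\sum x_i$ and $I(x)=\sum I_{P_i}(x_i)$. For any
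word $w'=(P_1',\ldots,P'_k)$, the definition gives
$I_{w'}(x)\geq\sum I_{P_i'}(x_i)$. Changing one term of $w$, we deduce that
\begin{equation}\label{eqn:exchange}
I_{P'}(x_i)\leq I_{P_i}(x_i)\qquad\text{for all }P'\text{ and }i\,.
\end{equation}
Choose pairwise distinct integers $n_i=2g\,x_{P_i}(t_g)+O(1)$ with sum $m-1$.

\emph{Step 1: generators.} Fix $i$, and form the numbers in eqn.
\eqref{eqn:shape} for the word $(P_i)$ at $t_g$. Multiply them by $2g$ and round
down. Let $\lambda^i$ be the union of $u$ rows and $v$ columns of these lengths.
By Lemma \ref{lem:reps}(i), $j_{P_i}(\lambda^i)=n_i+O(1)$. Shorten the $u$ rows
by a bounded amount, so that $j_{P_i}(\lambda^i)\leq n_i$. Then lengthen the
first column by a bounded amount, using Lemma \ref{lem:survive}(i), so that
$j_{P_i}(\lambda^i)=n_i$. The result has at most $g$ rows for large $g$,
because $t/(1+t)<1/2$. By Lemma \ref{lem:reps}(ii) and the case of equality in
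eqn. \eqref{eqn:gibbs},
\begin{equation}\label{eqn:dimi}
\log\dim\G_{\lambda^i}=2g\,I_{P_i}(x_{P_i}(t_g))+O(\log g)\,.
\end{equation}
Suppose that $j_{P'}(\lambda^i)\leq n_i+1$ for infinitely many $g$. By eqn.
\eqref{eqn:exchange}, Lemma \ref{lem:rigid} applies at $x_i$ to both $P_i$ and
$P'$, so $P'=P_i$. Hence Lemma \ref{lem:survive}(ii) gives
$\G_{\lambda^i}\subset Y_{n_i}$ for large $g$.

\emph{Step 2: brackets.} Since the $n_i$ are distinct, the iterated bracket
embeds $V=\G_{\lambda^1}\ox\cdots\ox\G_{\lambda^k}$ in $\LL(Y)_{m-1}$. By eqn.
\eqref{eqn:dimi}, $\log\dim V=2gI(m/2g)+O(\log g)$. The module $V$ also embeds
in $(F_w)_{m-1}$, and in $\bbw(W\ox U_w)$ in a degree $O(g)$. By Lemma
\ref{lem:reps}(iii), it has a summand $\G_\lambda$ of dimension at least
$g^{-C}e^{2gI(m/2g)}$.

Only finitely many words $w'$ can have $F_{w'}\neq0$ in a degree at most $m$.
If $j_{w'}(\lambda)\leq m$ for infinitely many $g$, then Lemma \ref{lem:rigid}
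applies at $x$ to both $w$ and $w'$, so $w'$ has length $k$. Thus for large
$g$, every copy of $\G_\lambda$ in $\LL(Y)$ of degree at most $m$ has bracket
length $k$. As $\bd$ raises the bracket length, it vanishes on all of them.
Therefore $\G_\lambda\subset H_{m-1}(\LL(Y),\bd)$, and we apply Proposition
\ref{prop:lie}. Lemma \ref{lem:rigid} also gives the limit of the diagrams.
\end{proof}

\section{Growth of the homotopy groups of $\cN_X$}\label{sec:growth}

It remains to treat unbounded values of $m/2g$, and to prove the upper bound.
The function $\Phi_B$ increases from $0$ to $\infty$ on $(0,1)$, and
$\tau=\tau_r$ is the solution of $\Phi_B(\tau)=1$. We first show that the full
flag manifold dominates at this point.

\begin{lemma}\label{lem:borel}
If $P\neq B$, then $\Phi_P(\tau)<1$.
\end{lemma}

\begin{proof}
The function $\phi(y)=\log(1+\tau)-\log(\tau^{-y}-\tau^y)$ is decreasing and
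strictly convex on $(0,\infty)$, and $\sum_{j=1}^{r-1}\phi(j)=0$. Put
$R_i=r_1+\cdots+r_i$. Then
\[
\log\Phi_P(\tau)=\sum_{i=2}^p\sum_{j=0}^{r_i-1}
\log\frac{\tau^{R_{i-1}}(1+\tau^{2j+1})}{1-\tau^{2R_{i-1}+2j}}
\,\leq\,\sum_{i=2}^pr_i\,\phi(R_{i-1})\,.
\]
Define two non--decreasing step functions on $(0,1)$. The function $f$ takes
the value $R_{i-1}$ on an interval of length $r_i/(r-r_1)$, for
$2\leq i\leq p$. The function $f_0$ takes each value $1,\ldots,r-1$ on an
interval of length $1/(r-1)$. It suffices to show that
$\int\phi(f)<\int\phi(f_0)=0$.

We claim that $\int_0^qf\geq\int_0^qf_0$ for all $q$. The right side is convex
in $q$, and the left side is linear between the points $q=(R_i-r_1)/(r-r_1)$.
So it is enough to check these points. There
\[
\int_0^qf=\frac{R_i^2-\sum_{l\leq i}r_l^2}{2(r-r_1)}\,\geq\,
\frac{R_i(R_i-r_1)}{2(r-r_1)}=\frac{qR_i}2\,.
\]
On the other hand $q\leq(R_i-1)/(r-1)$. So the mean of $f_0$ on $(0,q)$ is at
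most the mean of $1,\ldots,R_i-1$, which is $R_i/2$. This proves the claim.

The function $-\phi'(f)$ is positive and non--increasing, so the claim gives
$\int\phi'(f)(f-f_0)\leq0$. By convexity
$\phi(f)-\phi(f_0)\leq\phi'(f)(f-f_0)$. This is strict where $f_0=1$, because
$f\geq r_1\geq2$.
\end{proof}

Put $L=-\log\tau$ and $x_*=x_B(\tau)$.

\begin{lemma}\label{lem:I}
On a neighborhood of $x_*$, the only optimal word is $(B)$. For large $x$, we
have $I(x)=kI_B(x/k)$ for an integer $k$. As $x\to\infty$, we have $x/k\to x_*$
and $I(x)=Lx+O(1/x)$.
\end{lemma}

\begin{proof}
Take $t=\tau$ in eqn. \eqref{eqn:I}. By Lemma \ref{lem:borel}, there is
$\gamma>0$ such that $I_w(x)\leq Lx-\gamma$ for every word containing a
partition other than $B$. For the word consisting of $k$ copies of $B$,
\[
I_w(x)=kI_B(x/k)=Lx-k\Delta(x/k),\qquad\Delta(y)=Ly-I_B(y)\,.
\]
The function $\Delta$ is non--negative, is smooth and strictly convex on
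$(D_B,\infty)$, and vanishes only at $x_*$. So $(B)$ is the only optimal word at
$x_*$, and hence near $x_*$. If $k$ is the integer nearest to $x/x_*$, then
$k\Delta(x/k)=O(1/x)$. So for large $x$ an optimal word consists of copies of
$B$, and its length $k$ satisfies $k\Delta(x/k)=O(1/x)$. This forces
$x/k\to x_*$.
\end{proof}

In particular, for each $\varepsilon>0$ there is $c_0>0$ such that
\begin{equation}\label{eqn:linear}
I(x)\geq c_0x\qquad\text{for }x\geq r-1+\varepsilon\,.
\end{equation}

\begin{prop}\label{prop:upper}
The upper bound in Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
By Proposition \ref{prop:lie}, $\dim\pi_m(\cN_X)\ox\QQ$ is at most
$\sum_w\dim(F_w)_{m-1}$. A word which contributes has length $k\leq2x$, so the
number of such words is at most exponential in $x$. By eqn.
\eqref{eqn:hilbert},
\[
\dim(F_w)_{m-1}\,\leq\,C(t)^k\exp\big(2g(\log\Phi_w(t)-x\log t)\big)\,.
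\]
It is therefore enough to find a fixed interval $[t_0,t_1]\subset(0,1)$ which,
for all such $x$ and $w$, contains a point $t$ with
$\log\Phi_w(t)-x\log t\leq I(x)$.

By eqn. \eqref{eqn:Phi}, we can choose $t_0$ near $0$ and $t_1$ near $1$ so that
$-\log t_1\leq c_0/2$ and, for every $P$,
\[
\log\Phi_P(t_0)-x_P(t_0)\log t_0\leq\frac{c_0}2,\qquad
\log\Phi_P(t_1)\leq\frac{c_0}2\,x_P(t_1)\,.
\]
If $x_w(t_0)\leq x\leq x_w(t_1)$, take $t=t_w(x)$. If $x<x_w(t_0)$, take
$t=t_0$; the value is at most $kc_0/2\leq c_0x$. If $x>x_w(t_1)$, take $t=t_1$;
the value is again at most $c_0x$. We conclude by eqn. \eqref{eqn:linear}.
\end{proof}

\begin{prop}\label{prop:lower}
The lower bound in Theorem \ref{thm:main} holds.
\end{prop}

\begin{proof}
By Theorem \ref{thm:large}, we may assume that $x=m/2g$ exceeds any given
constant. Take $k$ as in Lemma \ref{lem:I}, so that $y=x/k$ is as close to
$x_*$ as we wish. Write $m-3=k\ell+s$ with $0\leq s<k$. Then
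$\ell=2gy+O(1)$. By Theorem \ref{thm:large} and Lemma \ref{lem:I}, each of
$Y_\ell$, $Y_{\ell+1}$ and $Y_{\ell+2}$ contains a subspace of cycles of one and
the same dimension $a$, where
\begin{equation}\label{eqn:a}
\log a\,\geq\,2gI_B(y)-O(\log g)\,.
\end{equation}
Form a list $V_1,\ldots,V_k$ of these subspaces in which $V_k$ has degree
$\ell+2$, exactly $s$ terms have degree $\ell+1$, and the others have degree
$\ell$. The degrees add up to $m-1$.

Regard $\LL(Y)$ as a subcomplex of the tensor algebra of $Y$. Choose degree
preserving linear projections $Y\to V_i$. They define a projection of the tensor
algebra onto each $V_i\ox\cdots\ox V_j$. For $i<j$, let $K_{ij}$ be the image of
$\bd Y$ under this projection. Let $N_i$ be the quotient of
$V_i\ox\cdots\ox V_k$ by all the subspaces
\[
V_i\ox\cdots\ox V_{j-1}\ox K_{jl}\ox V_{l+1}\ox\cdots\ox V_k,
\qquad i\leq j<l\leq k\,,
\]
and put $N_{k+1}=\CC$ and $q_i=\dim N_i$.

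Since $\bd$ is a decomposable derivation, all boundaries map to zero in $N_1$.
For $v_i\in V_i$, the bracket $[v_1,[v_2,\ldots,[v_{k-1},v_k]\ldots]]$ is a
cycle. It projects to $v_1\ox\cdots\ox v_k$, because this is the only term of
its expansion whose last factor has degree $\ell+2$. Hence
$H_{m-1}(\LL(Y),\bd)$ surjects onto $N_1$.

We estimate $q_1$ as in \cite{GS}. Let $d_n$ be the maximum of $\dim Y_j$ for
$j\leq n(\ell+2)+1$, so that $\dim K_{i,i+n-1}\leq d_n$. The exact sequence
\[
\bigoplus_{j>i}K_{ij}\ox N_{j+1}\too V_i\ox N_{i+1}\too N_i\too0
\]
gives $q_i\geq aq_{i+1}-\sum_{n=2}^{k+1-i}d_nq_{i+n}$. Suppose that
\begin{equation}\label{eqn:GS}
\sum_{n\geq2}d_n(2/a)^n\leq1\,.
\end{equation}
Then $q_i\geq(a/2)q_{i+1}$ for all $i$, by descending induction. Indeed, the
induction hypothesis gives $q_{i+n}\leq(2/a)^{n-1}q_{i+1}$, so the sum
subtracted above is at most $(a/2)q_{i+1}$. Thus $q_1\geq(a/2)^k$. Since
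$k=O(x)$ and $kI_B(y)=I(x)$, eqn. \eqref{eqn:a} gives
$q_1\geq g^{-Cx}e^{2gI(x)}$, as required.

It remains to check eqn. \eqref{eqn:GS}. At $t=\tau$, the derivative of
$\log\Phi_B(t)-2x_*\log t$ with respect to $\log t$ is $-x_*<0$. Using Lemma
\ref{lem:borel}, we can therefore fix $t$ slightly larger than $\tau$, and then
$\theta$, such that
\[
\Phi_P(t)\leq\Phi_B(t)\ \text{ for all }P,\qquad
(\tau/t)^{x_*}<\theta<1,\qquad\Phi_B(t)\,\theta^2<1\,.
\]
We have $I_B(x_*)=-x_*\log\tau$. So for $y$ close to $x_*$ and $g$ large, eqn.
\eqref{eqn:a} gives $2t^{-\ell-2}/a\leq\theta^{2g}$. By Proposition
\ref{prop:F} and eqn. \eqref{eqn:hilbert},
$d_n\leq C'\Phi_B(t)^{2g}t^{-n(\ell+2)}$ for a constant $C'$. The sum in eqn.
\eqref{eqn:GS} is then at most
$C'(\Phi_B(t)\theta^2)^{2g}/(1-\theta^{2g})$, which tends to zero.
\end{proof}

The two propositions and eqn. \eqref{eqn:linear} prove Theorem \ref{thm:main}.
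Theorem \ref{thm:one} follows from Theorem \ref{thm:large} and Proposition
\ref{prop:upper}. Finally, fix a large $g$ and let $m\to\infty$. Then
$2gI(x)/m\to-\log\tau_r$ by Lemma \ref{lem:I}, while the $m$--th roots of the
factors $g^{-Cx}$ and $C^x$ are $1+O(g^{-1}\log g)$. This proves Corollary
\ref{cor:rate}.

\end{document}
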